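\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb E}
\DeclareMathOperator{\poly}{poly}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\bits}{\{\pm1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\LSPN}{\mathrm{LSPN}}
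\newcommand{\sT}{\mathsf T}

\title{Noisy Parity and the Complexity of Learning\\ Product Mixtures over the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that learning mixtures of product distributions over $\bits^n$ is equivalent, up to an almost polynomial overhead, to learning sparse parities with noise. The equivalence covers all mixtures whose weights are at least $1/k$ and whose nonzero coordinate probabilities are at least a constant. It needs no separation, rank or incoherence assumption. At total variation error $\eps$, the overhead is $\poly(n)\cdot(k/\eps)^{O(\log\log(k/\eps))}$ and the parities have size $O(\log(k/\eps))$.

Two unconditional algorithms follow. These mixtures can be learned in quasi-polynomial time from $\poly(n)\cdot(k/\eps)^{O(\log\log(k/\eps))}$ samples. If the bias vectors are also incoherent, the running time drops to a bound of the same form.

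Our main tool is a fourth-moment inequality that stands in for the non-multilinear moments, which cannot be observed on the hypercube.
\end{abstract}

\section{Introduction}

A product mixture over the hypercube is a distribution $\cD=\sum_j w_j\cD_j$ on $\bits^n$ in which each \emph{center} $\cD_j$ has independent coordinates. We receive independent samples from $\cD$ and would like to find a distribution close to it in total variation distance.

Feldman, O'Donnell and Servedio \cite{FOS08} solved this problem in polynomial time for any constant number $k$ of centers. They also gave evidence that no polynomial-time algorithm exists when $k$ grows. The standard obstruction is parity. A noisy parity of $d$ bits is a mixture with $2^d$ centers, and the best known algorithms for finding it take time $n^{\Omega(d)}$ \cite{Val15}. Later algorithms either pay at least $n^{\Omega(\log k)}$, or assume enough about the centers to exclude parities.

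This leaves open whether parity is the only obstruction. A product mixture can look very different from a sparse parity. Its centers may differ by $1/\sqrt n$ in every coordinate, and then its degree-$d$ structure is spread over $n^d$ tiny Fourier coefficients. Estimating these one at a time takes $n^{\Omega(d)}$ samples, and an algorithm for finding large coefficients would not see them.

In this paper we prove that, under two lower bounds on the probabilities in the model, parity is essentially the only obstruction. Any algorithm for sparse noisy parity gives an algorithm for product mixtures of nearly the same complexity.

\subsection{Our Results}

\begin{definition}
A product mixture is a \emph{$(k,\beta)$-mixture} if every mixing weight is at least $1/k$, and every probability $\Pr_{x\sim\cD_j}[x_t=\pm1]$ is either $0$ or at least $\beta$.
\end{definition}

Such a mixture has at most $k$ centers. They may be linearly dependent and arbitrarily close together. Mixtures of subcubes have $\beta=1/2$. Throughout, $k\ge2$ and $0<\beta,\eps\le1/2$, and we set
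\[
 L=\lceil\log_2(k/\eps)\rceil,\qquad M=n\cdot(L/\beta)^L .
\]
For constant $\beta$ we have $M=n\cdot(k/\eps)^{O(\log\log(k/\eps))}$. We write $\LSPN(m,d,\gamma)$ for the problem of finding a parity of at most $d$ out of $m$ uniform bits, from randomly corrupted labels whose correlation with the parity is at least $\gamma$ (Problem~\ref{prob:lspn}).

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, if $\LSPN(4n,CL,M^{-C})$ can be solved in time $\sT$, then $(k,\beta)$-mixtures over $\bits^n$ can be learned to total variation error $\eps$ in time $\poly(M,\sT)$.
\end{theorem}

The reduction in the other direction is easy, so the two problems have the same complexity in the following sense.

\begin{corollary}\label{cor:equiv}
Fix $c\ge1$. Then $(s,1/4)$-mixtures over $\bits^s$ can be learned to error $1/s$ in time $\exp((\log s)^{c+o(1)})$ if and only if $\LSPN(s,\log_2s,1/s)$ can be solved in time $\exp((\log s)^{c+o(1)})$. The same equivalence holds for time $s^{(\log\log s)^{O(1)}}$.
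\end{corollary}

Exhaustive search finds a parity slowly but from few samples. Our algorithm inherits this property.

\begin{theorem}\label{thm:samples}
Every $(k,\beta)$-mixture over $\bits^n$ can be learned to error $\eps$ from $\poly(M)$ samples, in time $\poly(M)\cdot n^{O(L)}$.
\end{theorem}

For incoherent mixtures, the class studied by Jain and Oh \cite{JO14} and by Schramm and Weitz \cite{SW15}, the search is fast as well.

\begin{theorem}\label{thm:incoherent}
Suppose the bias vectors of a $(k,\beta)$-mixture span a space of dimension $r$ and incoherence $\mu$, where $\mu r\le n^{1-c}$ and $c\in(0,1)$. Then the mixture can be learned to error $\eps$ in time $M^{O(1/c)}$.
\end{theorem}

\begin{remark}
For small $\beta$, the factor $\beta^{-O(L)}$ in Theorem~\ref{thm:samples} appears to be necessary. When $1/\beta$, $k$ and $1/\eps$ are polynomial in $n$, product mixtures can encode planted XOR equations of logarithmic arity. A quasi-polynomial learner using $\beta^{-o(L)}$ samples would then far outperform all known algorithms for planted XOR (Proposition~\ref{prop:xor}).
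\end{remark}

\subsection{Prior Work}

Mixtures of two product distributions were first learned in \cite{FM99,CGG01}. The algorithm of \cite{FOS08} takes time $n^{O(k^3)}$, and Chen and Moitra \cite{CM19} lowered the exponent to $O(k^2)$. For mixtures of subcubes they obtained time $n^{O(\log k)}$ and sample complexity polylogarithmic in $n$, with hidden factors of order $k^{k^3}$.

A second line of work recovers the parameters under nondegeneracy assumptions. Jain and Oh \cite{JO14} treat linearly independent, incoherent bias vectors. Schramm and Weitz \cite{SW15}, whose paper is our starting point, allow linear dependence by completing high-order moment tensors from their multilinear entries. Gordon et al.\ \cite{GJM24} assume that the centers are separated in individual coordinates.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
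Reference & Runtime & Samples & Restrictions\\ \hline\hline
\cite{CM19} & $O_k(n^{O(k^2)})$ & $O_k(n^{O(k^2)})$ & none\\ \hline
\cite{CM19} & $O_k(n^{O(\log k)})$ & $O_k(\log^{O(1)}n)$ & subcubes\\ \hline
\cite{SW15} & $n^{O(\log k)}$ & $n^{O(\log k)}$ & incoherent, separated, well conditioned\\ \hline\hline
Theorem~\ref{thm:main} & $\poly(M,\sT)$ & $\poly(M,\sT)$ & $(k,\beta)$-mixture\\ \hline
Theorem~\ref{thm:samples} & $\poly(M)\,n^{O(\log k)}$ & $\poly(M)$ & $(k,\beta)$-mixture\\ \hline
Theorem~\ref{thm:incoherent} & $\poly(M)$ & $\poly(M)$ & $(k,\beta)$-mixture, $\mu r\le n^{1-\Omega(1)}$\\ \hline
\end{tabular}
\caption{Bounds for constant $\eps$ and $\beta$, where $M=n\cdot k^{O(\log\log k)}$ and $\sT$ is the cost of sparse noisy parity. The algorithm of \cite{SW15} also recovers the parameters.}
\end{figure}

\paragraph{Reductions to Noisy Parity.}
Feldman, Gopalan, Khot and Ponnuswami \cite{FGKP09} reduced the learning of juntas and DNF formulas under the uniform distribution to noisy parity. Beretta \cite{Ber25} proved that learning junta distributions is equivalent to sparse noisy parity. These are the results closest to ours, and we use the random projection of \cite{FGKP09}. Both rely on the target having large Fourier coefficients, which a product mixture need not have.

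\paragraph{Implicit Moment Methods.}
For spherical Gaussian mixtures, Liu and Li \cite{LL22} and Diakonikolas and Kane \cite{DK24} build a small space containing the tensor powers of the means, one degree at a time. Do and Dao \cite{DD26} obtain polynomial-time density estimation by combining this method with a coarse cover, selecting samples with one view and estimating with another. We follow the same broad plan. These works use the fact that the even moment tensors of the means are observable and positive semidefinite. On the hypercube they are not observable, and Lemma~\ref{lem:key} is our replacement. We also use boosting with clipping, as in \cite{TTV09}, and the Frank--Wolfe method \cite{FW56}.

\paragraph{Restrictions and Open Questions.}
We learn the distribution only. Its parameters are not identifiable in this generality. We do not know how to remove the lower bound on the weights, or the $\log\log$ in the exponent of $M$. The parameter $\beta$ affects only the cost: flipping each bit with probability $\eps/2n$ moves any mixture by at most $\eps/2$ and ensures $\beta\ge\eps/2n$.

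\subsection{Organization}
Section~\ref{sec:prelims} defines the problems and outlines the proof. Section~\ref{sec:weak} treats centers that are very close to uniform. Section~\ref{sec:learn} reduces the general case to that one, and proves Theorems~\ref{thm:main} and~\ref{thm:samples}. Appendix~\ref{app:search} implements our one subroutine using noisy parity. Appendix~\ref{app:incoherent} proves Theorem~\ref{thm:incoherent}, and Appendix~\ref{app:converse} gives the reductions in the other direction.

\subsection{Notation}
For functions on a hypercube, densities, inner products and the $L^2$ norm $\|\cdot\|$ refer to the uniform measure. A subscript, as in $\|\cdot\|_Q$, indicates another measure. For vectors, $\|\cdot\|$ is the Euclidean norm. We write $\chi_S(y)=\prod_{t\in S}y_t$, $\hat g(S)=\ip{g,\chi_S}$ and $\|g\|_A=\sum_S|\hat g(S)|$. We identify $g$ with its multilinear extension. Thus for $\zeta\in[-1,1]^n$, $g(\zeta)$ is the mean of $g$ under the product distribution with mean $\zeta$. Finally, $g^{\otimes4}(y^1,\dots,y^4)=\prod_ig(y^i)$.

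\section{Preliminaries}\label{sec:prelims}

\subsection{Product Mixtures}

The \emph{bias vector} of the center $\cD_j$ is its mean $v_j\in[-1,1]^n$. A subspace $V\subseteq\R^n$ of dimension $r$ has \emph{incoherence} $\mu$ if every standard basis vector has a projection onto $V$ of squared length at most $\mu r/n$.

\begin{problem}[Learning a Product Mixture]
Given $k,\beta,\eps$ and samples from a $(k,\beta)$-mixture $\cD$, output, with probability at least $9/10$, a distribution $\hat\cD$ within total variation distance $\eps$ of $\cD$. The output consists of a sampler for $\hat\cD$ and a circuit computing a function proportional to $\hat\cD$.
\end{problem}

For distributions $P,Q$, let $\kappa(P,Q)=\sum_xP(x)^2/Q(x)\ge1$. For product distributions with bias vectors $v$ and $q$, we have
\begin{equation}\label{eq:kappa}
 \frac{P(x)}{Q(x)}=\prod_t\bigl(1+a_t\phi_t(x)\bigr),\qquad
 \kappa(P,Q)=\prod_t(1+a_t^2),\qquad
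 \|v-q\|^2\le3\ln\kappa(P,Q).
\end{equation}
Here $a_t=(v_t-q_t)/\sqrt{1-q_t^2}$ and $\phi_t(x)=(x_t-q_t)/\sqrt{1-q_t^2}$. The products $\prod_{t\in S}\phi_t$ are orthonormal under $Q$. The last inequality uses $z\le3\ln(1+z)$ for $z\in[0,4]$.

\subsection{Noisy Parity and Parity Search}

\begin{problem}[Sparse Parity with Noise]\label{prob:lspn}
In $\LSPN(m,d,\gamma)$ we receive pairs $(x,y)$, where $x\in\bits^m$ is uniform, $y\in\bits$, and $\E[y\mid x]=\gamma'\chi_S(x)$. The set $S$ and the number $\gamma'$ are unknown, with $|S|\le d$ and $\gamma'\ge\gamma$. We must find $S$ with probability at least $2/3$.
\end{problem}

Padding with uniform bits shows that the problem only gets harder as $m$, $d$ and $1/\gamma$ grow. We use a solver through the following subroutine.

\begin{definition}
Let $(Y,W)\in\bits^m\times[-R,R]$ be a random pair that we can sample, where the density of $Y$ has norm at most $R$. Let $c(S)=\E[W\chi_S(Y)]$. A \emph{parity search} of degree $d$, range $R$ and tolerance $\gamma$ returns a set $S$ with $|S|\le d$ and a number $e$ such that
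\[
 |e-c(S)|\le\gamma\qquad\text{and}\qquad |e|\ge\max_{|S'|\le d}|c(S')|-\gamma .
\]
\end{definition}

\begin{lemma}\label{lem:search}
Let $s=m+R+1/\gamma+\log(1/\tau)$. A parity search can be performed with failure probability $\tau$ in either of two ways:
\begin{enumerate}
\item[(a)] from $\poly(s)$ samples, in time $\poly(s)\cdot(m+1)^d$;
\item[(b)] in time $\poly(s,\sT)$, given a time-$\sT$ solver for $\LSPN(m,d,\gamma/R)$.
\end{enumerate}
\end{lemma}

Part (a) is Hoeffding's inequality with a union bound. Part (b) is proved in Appendix~\ref{app:search}. We always take $\tau$ small enough that all searches succeed with high probability, and we condition on this.

\subsection{Working without the Missing Moments}

Let $\psi_b(y)=\prod_t(1+b_ty_t)$ be the product density with bias vector $b$. Two independent samples from the same random center would have density $\sum_jw_j\psi_{b_j}\otimes\psi_{b_j}$. This is a positive semidefinite matrix of rank at most $k$, and its slices span all the $\psi_{b_j}$.

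From one sample we can only simulate densities that are multilinear in $b$, such as $\prod_t(1+b_t(y_t+y_t'))$. The terms $b_t^2y_ty_t'$ are missing. These are the entries that \cite{SW15} complete under incoherence. In general they are not determined by $\cD$: the uniform distribution is a mixture of $2^d$ subcubes on any $d$ coordinates.

In that example, the hidden centers are short sums of parities. We show that this is all the missing entries can hide. Every center near the uniform distribution is close to a combination, with small coefficients, of parities times slices of a function that we can learn. The parities in this combination are unknown, but a parity search finds each one when it is needed.

\section{Spanning Weak Centers from Four Views}\label{sec:weak}

For $b\in\R^m$ with $\|b\|\le1/20$, define a probability density on $(\bits^m)^4$ by
\[
 F_b(y^1,y^2,y^3,y^4)=\prod_{t=1}^m\bigl(1+b_t(y^1_t+y^2_t+y^3_t+y^4_t)\bigr).
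\]
We think of $y^1,\dots,y^4$ as four noisy views of one sample. Each has density $\psi_b$, but they are not independent.

\begin{definition}
Let $0<\lambda\le1/2$. A mixture $F=\sum_{j=1}^kw_jF_{b_j}$ is \emph{$\lambda$-weak} if $\|b_j\|\le\lambda/10$ for all $j$. We abbreviate $\psi_j=\psi_{b_j}$.
\end{definition}

The weights in this section are arbitrary. Since $\E F_b^2=\prod_t(1+4b_t^2)$ and $\E F_b^6\le\prod_t\cosh^4(6b_t)\le e^{72\|b\|^2}$, we have
\begin{equation}\label{eq:moments}
 \|\psi_j\|\le1.01,\qquad\|F\|\le1.01,\qquad\|F-1\|\le0.11,\qquad\E F^6\le2 .
\end{equation}

For independent views, the mean of $u^{\otimes4}$ would be $\sum_jw_j\ip{u,\psi_j}^4$. For our views it can vanish even when $u$ correlates with a center. The next lemma shows that multiplying $u$ by a suitable parity undoes the cancellation.

\begin{lemma}\label{lem:key}
Let $F$ be $\lambda$-weak. For every nonzero $u:\bits^m\to\R$ and every $j$,
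\[
 \max_{T\subseteq[m]}\ \lambda^{4|T|}\ip{F,(\chi_Tu)^{\otimes4}}\ \ge\ \frac{w_j^2\ip{u,\psi_j}^8}{4k\|u\|^4}.
\]
\end{lemma}

\begin{proof}
First consider a single center $b$. Write $F_b=\psi_b^{\otimes4}\cdot E$, where $E=\prod_tE_t$ and
\begin{equation}\label{eq:Et}
 E_t-1=-\frac{\sum_{I\subseteq[4],\,|I|\ge2}\ b_t^{|I|}\prod_{i\in I}y^i_t}{\prod_{i=1}^4(1+b_ty^i_t)} .
\end{equation}
The norm $\|g\|_\lambda=\sum_U\lambda^{-|U|}|\hat g(U)|$ is submultiplicative. Let $z=|b_t|/\lambda\le1/10$. Expanding the denominator in geometric series gives
\[
 \|E_t-1\|_\lambda\le(6z^2+4z^3+z^4)(1-z)^{-4}\le10z^2 .
\]
Hence $\|E-1\|_\lambda\le e^{10\|b\|^2/\lambda^2}-1\le1/8$.

Let $c(T)=\widehat{u\psi_b}(T)$ and $a(T)=\lambda^{|T|}|c(T)|$. Expanding $E-1$ in characters,
\begin{equation}\label{eq:expand}
 \ip{F_b,(\chi_Tu)^{\otimes4}}-c(T)^4=\sum_{U_1,\dots,U_4}\widehat{(E-1)}(U_1,\dots,U_4)\prod_{i=1}^4c(T\triangle U_i).
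\end{equation}
We have $\lambda^{|T|}|c(T\triangle U)|\le\lambda^{-|U|}a(T\triangle U)$, and H\"older's inequality gives $\sum_T\prod_ia(T\triangle U_i)\le\sum_Ta(T)^4$. Therefore
\begin{equation}\label{eq:relative}
 \sum_T\Bigl|\lambda^{4|T|}\ip{F_b,(\chi_Tu)^{\otimes4}}-a(T)^4\Bigr|\le\frac18\sum_Ta(T)^4 .
\end{equation}
The sum on the right is a damped version of the fourth power of the Gowers $U^2$ norm of $u\psi_b$ \cite{Gow01}.

We also need a bound on $\sum_Ta(T)^2$. The vector $(\lambda^{|T|}c(T))_T$ is the image of $\hat u$ under the tensor product of the maps $(p,q)\mapsto(p+b_tq,\ \lambda(b_tp+q))$. By Cauchy--Schwarz,
\[
 (p+b_tq)^2+\lambda^2(b_tp+q)^2\le(1+2b_t^2)(p^2+\tfrac12q^2)+\tfrac12(b_t^2p^2+q^2)\le(1+3b_t^2)(p^2+q^2).
\]
It follows that
\begin{equation}\label{eq:l2}
 \sum_Ta(T)^2\le e^{3\|b\|^2}\|u\|^2\le1.01\|u\|^2 .
\end{equation}

Now let $a_i$ be the function $a$ for the center $b_i$, and put
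\[
 O(T)=\lambda^{4|T|}\ip{F,(\chi_Tu)^{\otimes4}},\qquad A(T)=\sum_iw_ia_i(T)^4,\qquad\Sigma=\sum_TA(T).
\]
The term $T=\emptyset$ shows that $\Sigma\ge w_j\ip{u,\psi_j}^4$. By \eqref{eq:relative}, $\sum_T|O(T)-A(T)|\le\Sigma/8$. So the sets with $O(T)<A(T)/2$ contribute at most $\Sigma/4$ to $\Sigma$. Let $T^*$ maximize $A$ among the other sets. By \eqref{eq:l2},
\[
 \tfrac34\Sigma\le\sqrt{A(T^*)}\sum_T\sqrt{A(T)}\le\sqrt{A(T^*)}\sum_i\sqrt{w_i}\sum_Ta_i(T)^2\le1.01\sqrt{kA(T^*)}\,\|u\|^2 .
\]
Thus $O(T^*)\ge A(T^*)/2\ge\Sigma^2/(4k\|u\|^4)$.
\end{proof}

We now turn the lemma into an algorithm. A \emph{slice} of a function $G$ on $(\bits^t)^4$ is a function $G(\cdot,z)$ with $z\in(\bits^t)^3$. For a \emph{random slice}, $z$ is uniform. Let $F^{(t)}$ be the marginal of $F$ on the first $t$ coordinates of each view. It is again $\lambda$-weak. The algorithm builds a function $G_t$ that cannot be distinguished from $F^{(t)}$ by products of parities with slices of $G_t$ or $G_{t-1}$.

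Given $0<w,\delta,\tau\le1/2$, set $s=mk/(w\delta\tau)$ and
\[
 \sigma=\frac{\delta^2}{4m},\qquad B=\frac{5000k}{w^2\sigma^8},\qquad\eta=B^{-5},\qquad H=\frac{16}\eta,\qquad d=\Bigl\lceil\frac{\log B}{\log(1/\lambda)}\Bigr\rceil .
\]
Let $N_0$ be a sufficiently large polynomial in $s$.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\begin{algorithm}[Spanning Weak Centers]\label{alg:span}
{\bf Input:} Samples from a $\lambda$-weak mixture $F$.

Let $G_0=1$. For $t=1,\dots,m$, set $G=1$ on $(\bits^t)^4$ and repeat the following.
\begin{enumerate}
\item Draw $N_0$ quadruples $(h_1,\dots,h_4)$. Each $h_i$ is independently a random slice of $G$ or of $G_{t-1}$, with probability $1/2$ each.
\item For each quadruple, run a parity search of tolerance $\eta/4$ on the correlations $\ip{F^{(t)}-G,\,g}$, where $g=\bigotimes_{i=1}^4\chi_{S_i}h_i$ and $\sum_i|S_i|\le8d+4$.
\item If some search returns $g$ with an estimate $e$ satisfying $|e|\ge\eta/2$, replace $G$ by $G+\operatorname{sign}(e)\,\eta g/(8H^8)$, clipped to $[0,H]$. Otherwise set $G_t=G$ and move to the next $t$.
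\end{enumerate}
{\bf Output:} A list $\cH$ of $N_0$ random slices of $G_m/H$.
\end{algorithm}
\end{minipage}}
\medskip

\begin{theorem}\label{thm:span}
Algorithm~\ref{alg:span} takes time $\poly(s)$ apart from $\poly(s)$ parity searches, each of degree $O(d)$, range $\poly(s)$ and tolerance $1/\poly(s)$. Every $h\in\cH$ maps $\bits^m$ to $[0,1]$ and can be evaluated in time $\poly(s)$. With probability at least $1-\tau$, for every $j$ with $w_j\ge w$ there are polynomials $p_h$ of degree at most $d$ such that
\[
 \Bigl\|\psi_j-\sum_{h\in\cH}p_hh\Bigr\|\le2\delta\qquad\text{and}\qquad\sum_{h\in\cH}\|p_h\|_A\le2BH=\poly(s).
\]
\end{theorem}

\begin{proof}
{\bf Running time.} Let $F'=\min(F^{(t)},H)$. Every test satisfies $|g|\le H^4$, so \eqref{eq:moments} gives $|\ip{F^{(t)}-F',g}|\le H^4\cdot2/H^5=\eta/8$. At an update, $\operatorname{sign}(e)\ip{F'-G,g}$ is therefore at least $\eta/8$. The update lowers $\|F'-G\|^2$ by at least $\eta^2/(64H^8)$, and clipping can only lower it further. We round each iterate to a fine inverse-polynomial grid, which keeps half of this decrease and keeps all numbers short. Initially $\|F'-G\|\le0.11$. So there are $\poly(s)$ updates, and $\|F^{(t)}-G\|\le3$ throughout.

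For a search, toss a fair coin. On heads draw $Y\sim F^{(t)}$ and set $W=2\prod_ih_i(y^i)$. On tails draw $Y$ uniformly and set $W=-2G(Y)\prod_ih_i(y^i)$. This pair has the required correlations and range $2H^5$.

Each slice used in an update is specified by an earlier iterate and three stored points. The value of an iterate at $(y^1,\dots,y^4)$ is computed from the values of earlier slices at these four points. So we can tabulate all used slices, in order of creation, at the query points and at all stored points (padded to length $m$). This evaluates any iterate or slice in time $\poly(s)$.

\smallskip
{\bf The stopping condition.} Let $\Delta(h_1,\dots,h_4)\le3H^4$ be the largest absolute correlation in Step~2. In any round where $\Pr[\Delta>\eta]>\eta^2/(9H^8)$, an update occurs except with probability $\exp(-N_0\eta^2/(9H^8))$. So with probability at least $1-\tau/2$, every $G_t$ satisfies
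\begin{equation}\label{eq:stop}
 \E\Delta^2\le2\eta^2 .
\end{equation}

\smallskip
{\bf Induction on the coordinates.} Define the compact, convex, symmetric set
\[
 \cK_t=\Bigl\{\E_z\bigl[p_z\cdot G_t(\cdot,z)\bigr]\ :\ \deg p_z\le d,\ \ \E_z\|p_z\|_A^2\le B^2\Bigr\}.
\]
Its support function is $\max_{g\in\cK_t}\ip{u,g}=B\|u\|_*$, where
\[
 \|u\|_*^2=\E_z\max_{|S|\le d}\ip{u,\chi_SG_t(\cdot,z)}^2 .
\]
Fix $j$ with $w_j\ge w$. Write $b=b_j$ and $\psi^{(t)}=\prod_{t'\le t}(1+b_{t'}y_{t'})$. We construct $g_t\in\cK_t$, starting from $g_0=1$, whose errors $e_t=\|g_t-\psi^{(t)}\|$ satisfy
\begin{equation}\label{eq:recursion}
 e_t^2\le(1+b_t^2)e_{t-1}^2+2\sigma .
\end{equation}
This gives $e_t^2\le2t\sigma e^{\|b\|^2}\le\delta^2$ for all $t$.

Let $g'=(1+b_ty_t)g_{t-1}$. Then $\|g'-\psi^{(t)}\|^2=(1+b_t^2)e_{t-1}^2$, so $\|g'\|\le2$. Let $g_t$ be the nearest point to $g'$ in $\cK_t$, and let $u=g'-g_t$. The nearest point maximizes $\ip{u,\cdot}$ over $\cK_t$, so $\ip{u,g_t}=B\|u\|_*\ge0$. Expanding $\|u+g_t\|^2\le4$ now gives
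\[
 \|u\|\le2\qquad\text{and}\qquad\|u\|_*\le2/B .
\]

Let $|T|\le d$. Cauchy--Schwarz over the last three views gives
\[
 |\ip{G_t,(\chi_Tu)^{\otimes4}}|\le\|u\|_*\|u\|^3\le16/B .
\]
Next, $\chi_Tu=\chi_T(1+b_ty_t)g_{t-1}-\chi_Tg_t$ has the form $\E_h[p_hh]$, with $h$ distributed as in Step~1, $\deg p_h\le2d+1$ and $\E\|p_h\|_A^2\le5B^2$. Expand all four factors in this form. By Cauchy--Schwarz and \eqref{eq:stop},
\[
 |\ip{F^{(t)}-G_t,(\chi_Tu)^{\otimes4}}|\le\E\Bigl[\Delta\cdot\prod_i\|p_{h_i}\|_A\Bigr]\le2\eta\,(5B^2)^2=50/B .
\]
For $|T|>d$ we simply use $\lambda^{4|T|}\|F^{(t)}\|\|u\|^4\le17/B$. In both cases $\lambda^{4|T|}\ip{F^{(t)},(\chi_Tu)^{\otimes4}}\le66/B$. Lemma~\ref{lem:key} then yields
\[
 \ip{u,\psi^{(t)}}^8\le\frac{64k\cdot66}{w^2B}\le\sigma^8 .
\]
This proves \eqref{eq:recursion}, because
\[
 e_t^2=\|g'-\psi^{(t)}\|^2-\|u\|^2-2\ip{u,g_t}+2\ip{u,\psi^{(t)}}\le(1+b_t^2)e_{t-1}^2+2\sigma .
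\]

\smallskip
{\bf The output.} In the representation of $g_m$, replace the expectation over $z$ by the average over the $N_0$ sampled slices. The expected squared error is at most $B^2H^2/N_0$. The average of $\|p_z\|_A$ exceeds $2B$ with probability at most $1/N_0$, by Chebyshev's inequality. Markov's inequality and a union bound over $j$ finish the proof.
\end{proof}

\section{Learning General Product Mixtures}\label{sec:learn}

The centers of a general mixture are far from uniform and far from one another. To make them weak we first need rough approximations to them. Set
\[
 K=64k^2,\qquad\xi=\eps/K,\qquad N=\Theta(K\log(nk)),\qquad\Gamma=C_0Ln^{1/L}/\beta,
\]
where the constant in $N$ is large and $C_0$ is a larger absolute constant. Then $\ln n$, $\ln K$ and $\ln N$ are at most $\Gamma$, and $M\le\Gamma^L\le\poly(M)$. In this section a quantity is called \emph{polynomial} if it is at most $\Gamma^{O(L)}$, with an implied constant independent of $C_0$.

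\begin{definition}
A product distribution $Q$ is \emph{close} to $\cD_j$ if $\kappa(\cD_j,Q)\le K$. A \emph{cover} of $\cD$ is a list $Q_1,\dots,Q_N$ of product distributions with full support, such that each center is close to at least $N/K$ of them. We write $\bar Q=\frac1N\sum_iQ_i$ and $f=\cD/\bar Q$.
\end{definition}

Convexity of $1/z$ gives $\kappa(\cD_j,\bar Q)\le K^2$, and so $\|f\|_{\bar Q}\le K$. We will show that a cover leads to an accurate density, and that an accurate density leads to a cover with enough slack to absorb one more coordinate.

\subsection{From a Cover to a Density}

\begin{proposition}\label{prop:fit}
Given a cover of a $(k,\beta)$-mixture on at most $n$ coordinates, we can compute, with probability at least $1-1/(20n)$, a circuit for a polynomially bounded function $\tilde f$ with $\|\tilde f-f\|_{\bar Q}\le\xi$. This takes polynomial time apart from polynomially many parity searches, each of degree $O(L)$, polynomial range and inverse-polynomial tolerance.
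\end{proposition}

\begin{proof}
{\bf Step 1: weak views.} Split the coordinates into two parts uniformly at random. Consider two members of the cover whose bias vectors satisfy $\|q-q'\|^2\ge\Gamma^4$. By Hoeffding's inequality, each part carries at least a quarter of $\|q-q'\|^2$, except with probability $2e^{-\Gamma^4/32}$. We assume this holds for all such pairs.

Fix a member $Q$ of the cover, with bias vector $q$. Let $A$ be either part and $A'$ the other. Put $\lambda=1/\Gamma$ and $\theta=1/(20\Gamma^3)$. Draw $x\sim\cD$ and accept it with probability
\[
 \omega(x)=\frac{Q(x_{A'})}{N\bar Q(x_{A'})}\le1 .
\]
If $x$ is accepted, draw $(y^1_t,\dots,y^4_t)$ from the density $1+\theta(x_t-q_t)\sum_iy^i_t$, independently for each $t\in A$. Otherwise draw all these bits uniformly. Given the center, acceptance is independent of $x_A$. So the views have density
\[
 \sum_jw_j\omega_jF_{b_j|_A}+\Bigl(1-\sum_jw_j\omega_j\Bigr)F_0,\qquad\text{where }b_j=\theta(v_j-q),\quad\omega_j=\E_{\cD_j}\omega .
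\]

We bound $\omega_j$ in two cases. In both displays below, distributions are restricted to $A'$. If $Q$ is close to $\cD_j$, then Cauchy--Schwarz and H\"older's inequality give
\[
 \omega_j\ge\frac1N\Bigl(\sum_x\sqrt{\cD_j(x)Q(x)}\Bigr)^2\ge\frac1{N\kappa(\cD_j,Q)}\ge\frac1{NK}.
\]
Call $j$ \emph{far} if $\|v_j-q\|>2\Gamma^2$. In that case let $Q'$ be a member of the cover close to $\cD_j$. By \eqref{eq:kappa}, $\|q-q'\|\ge\Gamma^2$. Since $\omega\le\min(1,Q/Q')$,
\[
 \omega_j^2\le K\E_{Q'}\omega^2\le K\sum_x\sqrt{Q(x)Q'(x)}\le K\prod_{t\in A'}e^{-(q_t-q_t')^2/8}\le Ke^{-\Gamma^4/32}.
\]
So $\omega_j\le e^{-\Gamma^3}$ for far $j$.

The whole algorithm draws at most $(n\Gamma)^{O(L)}=e^{O(\Gamma^2)}$ samples, since we can replace any slower parity search by the exhaustive one. With high probability, then, no sample from a far center is ever accepted. By coupling, we may treat such samples as always rejected. The views now form a $\lambda$-weak mixture with at most $k+1$ centers.

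Apply Theorem~\ref{thm:span} to each part, with $w=1/(kNK)$, $\tau=1/(200nN)$ and an inverse-polynomial $\delta$ to be chosen below. For an empty part use the list $\{1\}$. Since $\lambda=1/\Gamma$, we have $d=O(L)$. Let $\cH_Q$ consist of all products of one function from each of the two lists. Whenever $Q$ is close to $\cD_j$, we obtain
\begin{equation}\label{eq:g}
 g=\sum_{h\in\cH_Q}p_hh\qquad\text{with}\qquad\|g-\psi_{b_j}\|\le7\delta,
\end{equation}
where $\deg p_h\le2d$ and $\sum_h\|p_h\|_A$ is polynomial.

\smallskip
{\bf Step 2: nearly constant coordinates.} Let $J$ be the set of coordinates at which $Q$ gives one of the two values probability less than $\beta^2/2$. Suppose $Q$ is close to $\cD_j$. Write $\cD_j/Q=\rho_J\cdot\rho$, where $\rho_J$ collects the factors of \eqref{eq:kappa} with $t\in J$.

If $t\in J$ and $x_t$ is not constant under $\cD_j$, then coordinate $t$ contributes a factor of at least $2$ to $\kappa(\cD_j,Q)$. There are at most $\log_2K$ such coordinates. So $x_J$ takes at most $K$ values $z$ under $\cD_j$, each with probability at least $\beta^{\log_2K}$. Each of them has $\rho_J(z)\le K\beta^{-\log_2K}$, which is polynomial. We draw polynomially many samples from $\cD$ and let $\mathcal Z_Q$ be the set of observed values of $x_J$. With high probability it contains all these $z$.

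\smallskip
{\bf Step 3: undoing the noise.} Define $\zeta_t(x)=(x_t-q_t)/(\theta(1-q_t^2))$ for $t\notin J$, and $\zeta_t(x)=0$ for $t\in J$. In the notation of \eqref{eq:kappa},
\[
 \psi_{b_j}(s\zeta(x))=\prod_{t\notin J}\bigl(1+sa_t\phi_t(x)\bigr),
\]
which equals $\rho(x)$ at $s=1$. For $t\notin J$ we have $1-q_t^2\ge\beta^2$. So all entries of $s\zeta(x)$ lie in $[-1,1]$ when $0\le s\le s_*:=\theta\beta^2/2$. We extrapolate from this interval to $s=1$.

Let $s_l=ls_*/D$ for $l=0,\dots,D$. Let $c_l$ be the Lagrange coefficients, so that $\sum_lc_lp(s_l)=p(1)$ whenever $\deg p\le D$. Then $\sum_l|c_l|\le C_*:=(D+1)(D/s_*)^D$. Define
\[
 \cU g(x)=\sum_lc_l\,g(s_l\zeta(x)).
\]
If $x\sim Q$, and $Y$ is drawn from the product distribution with mean $s_l\zeta(x)$, then $Y$ is uniform. By Jensen's inequality, $\|\cU g\|_Q\le C_*\|g\|$ for every $g$.

The function $\cU\psi_{b_j}$ is obtained from $\rho$ by multiplying its part of degree $r$ in the $\phi_t$ by $m_r=\sum_lc_ls_l^r$. For $r\le D$ we have $m_r=1$. For every $r$ we have $0\le m_r\le1$. Indeed, the divided differences of $s^r$ at nonnegative nodes are nonnegative, so at $s=1$ all terms of Newton's interpolation formula are nonnegative, including the remainder. Hence
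\[
 \|\cU\psi_{b_j}-\rho\|_Q^2\le\sum_{|S|>D}\prod_{t\in S}a_t^2\le2^{-D}\prod_t(1+2a_t^2)\le2^{-D}K^2 .
\]
Take $g$ from \eqref{eq:g} and put $r_{j,Q}=\rho_J\cdot\cU g$. The two factors depend on disjoint sets of coordinates, and $\|\rho_J\|_Q^2\le K$. Therefore
\[
 \|r_{j,Q}-\cD_j/Q\|_Q\le\sqrt K\,\bigl(2^{-D/2}K+7C_*\delta\bigr)\le\frac{\xi}{2\sqrt K},
\]
where we first choose $D=O(L)$, which makes $C_*$ polynomial, and then choose $\delta$.

\smallskip
{\bf Step 4: combining the centers.} Let $I_j$ be the set of $i$ such that $Q_i$ is close to $\cD_j$, and define
\[
 f^*=\sum_j\frac{w_j}{|I_j|}\sum_{i\in I_j}\frac{Q_i}{\bar Q}\,r_{j,Q_i}.
\]
For any functions $e_i$, pointwise Cauchy--Schwarz gives
\[
 \Bigl\|\frac1{|I_j|}\sum_{i\in I_j}\frac{Q_i}{\bar Q}e_i\Bigr\|_{\bar Q}^2\le\frac N{|I_j|}\max_{i\in I_j}\|e_i\|_{Q_i}^2 .
\]
Since $N/|I_j|\le K$, we get $\|f^*-f\|_{\bar Q}\le\xi/2$. By construction, $f^*$ is a linear combination of the \emph{atoms}
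\[
 \alpha(x)=\frac{Q(x)}{N\bar Q(x)}\cdot\mathbf 1\{x_J=z\}\cdot(\chi_Sh)(s_l\zeta(x)).
\]
Here $Q$ ranges over the cover and determines $J$ and $\zeta$, while $z\in\mathcal Z_Q$, $h\in\cH_Q$, $0\le l\le D$ and $|S|\le2d$. Every atom is bounded by $1$. The absolute values of the coefficients sum to at most a known polynomial $B'$.

\smallskip
{\bf Step 5: fitting.} We use the Frank--Wolfe method, starting from $f_0=0$. Suppose we have $f_r$ with $|f_r|\le B'$. For fixed $(Q,z,h,l)$, maximizing $|\ip{f-f_r,\alpha}_{\bar Q}|$ over $S$ is a parity search. To see this, toss a fair coin.
\begin{itemize}
\item On heads, draw $x\sim\cD$ and accept it with probability $Q(x)/(N\bar Q(x))$. If it is accepted, draw $Y$ with mean $s_l\zeta(x)$ and set $W=2\cdot\mathbf 1\{x_J=z\}h(Y)$. Otherwise draw $Y$ uniformly and set $W=0$.
\item On tails, draw $x\sim Q$, draw $Y$ with mean $s_l\zeta(x)$, and set $W=-\frac2Nf_r(x)\mathbf 1\{x_J=z\}h(Y)$.
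\end{itemize}
Then $\E[W\chi_S(Y)]=\ip{f-f_r,\alpha}_{\bar Q}$. The accepted points have density $f/N$ with respect to $Q$, and $\|f/N\|_Q\le\|f\|_{\bar Q}\le K$. The channel from $x$ to $Y$ sends $Q$ to the uniform distribution, so it does not increase this norm. Thus the density of $Y$ has norm at most $K+1$.

Run the search for all $(Q,z,h,l)$ and take the best atom, with the appropriate sign. The last factor of this atom is an expectation. Replace it by an average over polynomially many fixed random seeds. By Hoeffding's inequality and a union bound over $x$, this gives a circuit that approximates the atom everywhere, to any inverse-polynomial accuracy. In this way we find a circuit $\alpha_r$ with $|\alpha_r|\le1$ and
\[
 \ip{f-f_r,B'\alpha_r}_{\bar Q}\ge\ip{f-f_r,f^*}_{\bar Q}-\xi^2/8 .
\]
Set $f_{r+1}=(1-a)f_r+aB'\alpha_r$ with $a=\xi^2/(4B')^2$, and write $\mathcal E_r=\|f-f_r\|_{\bar Q}^2$. Since $2\ip{f-f_r,f^*-f_r}_{\bar Q}\ge\mathcal E_r-\xi^2/4$, we have
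\[
 \mathcal E_{r+1}\le\mathcal E_r-2a\ip{f-f_r,B'\alpha_r-f_r}_{\bar Q}+4a^2B'^2\le(1-a)\mathcal E_r+\tfrac34a\xi^2 .
\]
As $\mathcal E_0\le K^2$, we reach $\mathcal E_r\le\xi^2$ after polynomially many steps. We output $\tilde f=f_r$.
\end{proof}

\subsection{From a Density to a Cover}

Given $\tilde f$, let $f_+=\max(\tilde f,\xi)$ and let $\hat\cD$ be the distribution proportional to $f_+\bar Q$. Then $\|f_+-f\|_{\bar Q}\le2\xi$, so $\hat\cD$ is within total variation distance $2\xi\le\eps$ of $\cD$. The function $f_+$ is bounded above by a polynomial and below by $\xi$. So rejection sampling from $\bar Q$ lets us sample from $\hat\cD$, conditioned on any prefix, in expected polynomial time.

For a point $x$, let $Q^x$ be the product distribution whose $t$th marginal is $\hat\cD(\cdot\mid x_{<t})$. It records the predictions that $\hat\cD$ makes while reading $x$.

\begin{lemma}\label{lem:cover}
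For every center $j$, we have $\Pr_{x\sim\hat\cD}[\kappa(\cD_j,Q^x)\le16k]\ge2/K$.
\end{lemma}

\begin{proof}
Let $p_t$ be the $t$th marginal of $\cD_j$, and define
\[
 \nu(x)=\prod_t\frac{p_t(x_t)^2/\hat\cD(x_t\mid x_{<t})}{\sum_{z=\pm1}p_t(z)^2/\hat\cD(z\mid x_{<t})}=\frac{\cD_j(x)^2}{\hat\cD(x)\,\kappa(\cD_j,Q^x)} .
\]
This is a probability distribution, since each factor sums to $1$ over $x_t$.

Let $\mathcal B=\{x:\cD_j(x)>4k\hat\cD(x)\}$. We have $\cD_j\le kf\bar Q$ and $\hat\cD\ge f_+\bar Q/2$. So on $\mathcal B$ we have $f>2f_+$, and hence $f\le2(f-f_+)$. It follows that
\[
 \nu(\mathcal B)\le\sum_{x\in\mathcal B}\frac{\cD_j(x)^2}{\hat\cD(x)}\le\frac{2k^2}\xi\cdot4\|f-f_+\|_{\bar Q}^2\le32k^2\xi\le\frac14 .
\]
A point outside $\mathcal B$ with $\kappa(\cD_j,Q^x)>16k$ has $\nu(x)\le\cD_j(x)/4$, so these points have total $\nu$-mass at most $1/4$. The remaining points have $\nu$-mass at least $1/2$ and satisfy $\nu(x)\le16k^2\hat\cD(x)$. Their mass under $\hat\cD$ is therefore at least $1/(32k^2)=2/K$.
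\end{proof}

\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\begin{algorithm}[Learning a Product Mixture]\label{alg:main}
{\bf Input:} Samples from a $(k,\beta)$-mixture $\cD$.

Start with $N$ product distributions on zero coordinates. For $t=1,\dots,n$:
\begin{enumerate}
\item Append a uniform coordinate to each distribution in the list.
\item Apply Proposition~\ref{prop:fit} to the first $t$ coordinates of $\cD$, and form $\hat\cD$.
\item Draw $N$ points $x\sim\hat\cD$. For each $x$, estimate every marginal of $Q^x$ to within $1/(8n)$, and mix that marginal with a uniform bit at rate $1/(2n)$. The resulting $N$ product distributions are the new list.
\end{enumerate}
{\bf Output:} The last $\hat\cD$.
\end{algorithm}
\end{minipage}}
\medskip

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:samples}]
Every marginal of a $(k,\beta)$-mixture is a $(k,\beta)$-mixture. We claim that the list after Step~1 is always a cover. Appending a uniform coordinate multiplies $\kappa$ by at most $2$, so the claim holds for $t=1$.

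Suppose it holds in round $t$. By Lemma~\ref{lem:cover} and a Chernoff bound, for every $j$ at least $N/K$ of the points in Step~3 have $\kappa(\cD_j,Q^x)\le16k$. After estimation and mixing, each marginal probability is at least $1-1/(2n)$ times its value in $Q^x$. This at most doubles $\kappa$. After the next coordinate is appended, $\kappa$ is at most $64k\le K$, which proves the claim.

Each round fails with probability at most $1/(10n)$. So with probability at least $9/10$, the last $\hat\cD$ is within $\eps$ of $\cD$. The algorithm takes time $\poly(M)$ apart from $\poly(M)$ parity searches. Each search has at most $4n$ variables, degree $O(L)$, range $\poly(M)$ and tolerance $1/\poly(M)$. Lemma~\ref{lem:search}(b) now gives Theorem~\ref{thm:main}, and Lemma~\ref{lem:search}(a) gives Theorem~\ref{thm:samples}.
\end{proof}

\begin{thebibliography}{KMOW17}
\small
\bibitem[Ber25]{Ber25} L.~Beretta. New statistical and computational results for learning junta distributions. arXiv:2505.05819, 2025.
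\bibitem[BHLM25]{BHLM25} A.~Basu, J.-T.~Hsieh, A.~D.~Lin, and P.~Manohar. Solving random planted CSPs below the $n^{k/2}$ threshold. arXiv:2507.10833, 2025.
\bibitem[CGG01]{CGG01} M.~Cryan, L.~A.~Goldberg, and P.~W.~Goldberg. Evolutionary trees can be learned in polynomial time in the two-state general Markov model. \emph{SIAM J. Comput.}, 2001.
\bibitem[CM19]{CM19} S.~Chen and A.~Moitra. Beyond the low-degree algorithm: mixtures of subcubes and their applications. \emph{STOC}, 2019. arXiv:1803.06521.
\bibitem[DD26]{DD26} T.~N.~Do and H.~Q.~Dao. Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890, 2026.
\bibitem[DK24]{DK24} I.~Diakonikolas and D.~M.~Kane. Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669, 2024.
\bibitem[FGKP09]{FGKP09} V.~Feldman, P.~Gopalan, S.~Khot, and A.~K.~Ponnuswami. On agnostic learning of parities, monomials, and halfspaces. \emph{SIAM J. Comput.}, 2009.
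\bibitem[FM99]{FM99} Y.~Freund and Y.~Mansour. Estimating a mixture of two product distributions. \emph{COLT}, 1999.
\bibitem[FOS08]{FOS08} J.~Feldman, R.~O'Donnell, and R.~A.~Servedio. Learning mixtures of product distributions over discrete domains. \emph{SIAM J. Comput.}, 37(5):1536--1564, 2008.
\bibitem[FW56]{FW56} M.~Frank and P.~Wolfe. An algorithm for quadratic programming. \emph{Naval Res. Logist. Quart.}, 1956.
\bibitem[GJM+24]{GJM24} S.~L.~Gordon, E.~Jahn, B.~Mazaheri, Y.~Rabani, and L.~J.~Schulman. Identification of mixtures of discrete product distributions in near-optimal sample and time complexity. \emph{COLT}, 2024. arXiv:2309.13993.
\bibitem[Gow01]{Gow01} W.~T.~Gowers. A new proof of Szemer\'edi's theorem. \emph{Geom. Funct. Anal.}, 2001.
\bibitem[JO14]{JO14} P.~Jain and S.~Oh. Learning mixtures of discrete product distributions using spectral decompositions. \emph{COLT}, 2014.
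\bibitem[KMOW17]{KMOW17} P.~K.~Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer. Sum of squares lower bounds for refuting any CSP. \emph{STOC}, 2017.
\bibitem[LL22]{LL22} A.~Liu and J.~Li. Clustering mixtures with almost optimal separation in polynomial time. \emph{STOC}, 2022.
\bibitem[RRS17]{RRS17} P.~Raghavendra, S.~Rao, and T.~Schramm. Strongly refuting random CSPs below the spectral threshold. \emph{STOC}, 2017.
\bibitem[SW15]{SW15} T.~Schramm and B.~Weitz. Symmetric tensor completion from multilinear entries and learning product mixtures over the hypercube. arXiv:1506.03137, 2015.
\bibitem[TTV09]{TTV09} L.~Trevisan, M.~Tulsiani, and S.~Vadhan. Regularity, boosting, and efficiently simulating every high-entropy distribution. \emph{CCC}, 2009.
\bibitem[Val15]{Val15} G.~Valiant. Finding correlations in subquadratic time, with applications to learning parities and the closest pair problem. \emph{J. ACM}, 2015.
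\end{thebibliography}

\appendix

\section{Parity Search from Noisy Parity}\label{app:search}

We adapt the random projection of \cite{FGKP09} to inputs that are not uniform.

\begin{proof}[Proof of Lemma~\ref{lem:search}(b)]
Let $S$ maximize $|c(S)|$ among sets of size at most $d$. It suffices to produce a short list of candidates that contains $S$ whenever $|c(S)|\ge\gamma$. We can then estimate $c$ on $\emptyset$ and on every candidate of size at most $d$, and return the largest estimate in absolute value.

Append to $Y$ a bit $y_0$ with conditional mean $W/R$. The joint density $\pi$ has $\|\pi\|\le2R$. For $S^*=S\cup\{0\}$ we have $\hat\pi(S^*)=c(S)/R$. Let $r$ be the least integer with $2^r\ge800R^2\sT^2$, and choose $z_1,\dots,z_r\in\bits^{m+1}$ uniformly. Multiply each sample coordinatewise by a fresh uniform element of the group that they generate. The new density is
\[
 \pi'=\sum_{U\,:\,\chi_U(z_1)=\dots=\chi_U(z_r)=1}\hat\pi(U)\chi_U .
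\]
The set $S^*$ survives with probability $2^{-r}$. Given that it does, each $U\notin\{\emptyset,S^*\}$ survives with probability $2^{-r}$. So with conditional probability at least $1/2$,
\[
 \bigl\|\pi'-\bigl(1+\hat\pi(S^*)\chi_{S^*}\bigr)\bigr\|^2\le8R^22^{-r}\le(10\sT)^{-2}.
\]
In that event, $\sT$ samples from $\pi'$ are within total variation distance $1/20$ of an instance of $\LSPN(m,d,\gamma/R)$ with solution $S$ and label $y_0$ or $-y_0$. Run the solver for $\sT$ steps with each sign. One trial finds $S$ with probability at least $2^{-r}/4$, so $O(2^r\log(2/\tau))$ trials suffice.
\end{proof}

\section{Learning Incoherent Mixtures}\label{app:incoherent}

When the entries of the $b_j$ are small, we can take $\lambda$ much smaller than $\|b_j\|$. This lowers the degree of the searches.

\begin{lemma}\label{lem:flat}
Theorem~\ref{thm:span} remains true if, instead of $\|b_j\|\le\lambda/10$, we assume that $\|b_j\|\le1/20$ and $\|b_j\|_\infty\le\lambda^{10}$ for all $j$, that $2^{1/\lambda}\ge B$, and that $\lambda$ is below a small absolute constant.
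\end{lemma}

\begin{proof}
The stronger bound on $\|b_j\|$ was used only for \eqref{eq:relative}. Write $E_t-1=\sum_{I\subseteq[4]}e_t(I)\prod_{i\in I}y^i_t$. By \eqref{eq:Et}, we have $\sum_I|e_t(I)|\le10b_t^2$ and $|e_t(\emptyset)|+|e_t([4])|=O(|b_t|^3)$.

A term of $\prod_tE_t-1$ is given by a nonempty set $V$ and patterns $(I_t)_{t\in V}$. It corresponds to $U_i=\{t\in V:i\in I_t\}$ in \eqref{eq:expand}. Let $V'\subseteq V$ consist of those $t$ for which $I_t$ is neither $\emptyset$ nor $[4]$. For any $T$, each $t\in V'$ lies in at least one of the sets $X_i=T\triangle U_i$. Put $\pi_t(X)=\lambda^{-15}$ if $t\in X$, and $\pi_t(X)=\lambda^5$ otherwise. Then $\prod_i\pi_t(X_i)\ge1$ for $t\in V'$, so the AM--GM inequality gives
\[
 \sum_T\prod_ia(T\triangle U_i)\le\sum_Xa(X)^4\prod_{t\in V'}\pi_t(X).
\]
Multiply by $\prod_{t\in V}\lambda^{-4}|e_t(I_t)|$ and sum over all terms. This bounds the left side of \eqref{eq:relative} by
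\[
 \sum_Xa(X)^4\Bigl[\prod_t\Bigl(1+\lambda^{-4}\bigl(10b_t^2\pi_t(X)+O(|b_t|^3)\bigr)\Bigr)-1\Bigr]\le\sum_Xa(X)^4\bigl(e^{10\lambda(|X|+1)}-1\bigr).
\]
When $|X|+1\le1/(200\lambda)$, the last factor is at most $1/16$. For larger $X$, write $a(X)=(2\lambda)^{|X|}\cdot2^{-|X|}|c(X)|$ and apply \eqref{eq:l2} with $1/2$ in place of $\lambda$. For small $\lambda$, these sets contribute at most $2^{-1/\lambda}\|u\|^4$ in total. Hence
\[
 \sum_T|O(T)-A(T)|\le\Sigma/16+2^{-1/\lambda}\|u\|^4 .
\]
If the right side is at most $\Sigma/8$, the proof of Lemma~\ref{lem:key} goes through unchanged. Otherwise $w_j\ip{u,\psi_j}^4\le\Sigma\le16\|u\|^4/B$. When $\|u\|\le2$ and $w_j\ge w$, this gives $|\ip{u,\psi_j}|\le\sigma$ directly. That bound is all that the proof of Theorem~\ref{thm:span} takes from Lemma~\ref{lem:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:incoherent}]
If $\Gamma>n^{c/60}$, then $n^{O(L)}\le M^{O(1/c)}$ and Theorem~\ref{thm:samples} suffices. So assume $\Gamma\le n^{c/60}$, and let $\iota=n^{-c/2}$. Incoherence gives
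\begin{equation}\label{eq:flat}
 \|v_j-v_{j'}\|_\infty\le\iota\,\|v_j-v_{j'}\| .
\end{equation}

Algorithm~\ref{alg:main} works with prefixes of the coordinates, to which \eqref{eq:flat} need not apply. We therefore order the coordinates at random and skip the shortest prefixes. Let $t_0=\lceil\Gamma^2\iota^2n\rceil$. For each pair of centers, a coordinate carries at most an $\iota^2$ fraction of $\|v_j-v_{j'}\|^2$. By Chernoff's bound for sampling without replacement, with high probability every set of $t\ge t_0$ consecutive coordinates carries at least a $t/2n$ fraction, for all pairs. In particular, on any set of at least $n_0=\lceil\iota n\rceil\ge t_0$ consecutive coordinates, \eqref{eq:flat} holds with $\iota'=\sqrt{2\iota}$ in place of $\iota$.

For shorter prefixes we use the other coordinates as a filter. Let $J_0$ be the last $\lfloor n/2\rfloor$ coordinates. We first show how to obtain a cover on the first $n_0$ coordinates, and then how to extend it. Both rest on the following observation.

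\smallskip
{\bf Flat views suffice.} Suppose that, in Step~1 of Proposition~\ref{prop:fit}, every center that can be accepted is within $n^{-c/10}$ of $v_j$ in each coordinate, where $\cD_j$ is close to $Q$ and is accepted with inverse-polynomial probability. Then the empirical mean $\bar v$ of polynomially many accepted samples, computed separately on the two parts, satisfies $\|\bar v-v_j\|_\infty\le2n^{-c/10}$. Move each $q_t$ to the nearest point of $[\bar v_t-2n^{-c/10},\bar v_t+2n^{-c/10}]$, and call the resulting product distribution $Q^\circ$. It has full support. It is still close to $\cD_j$, because each factor of $\kappa(\cD_j,Q)$ is convex in $q_t$ with its minimum at $v_j(t)$.

Keep the acceptance rule, but center the views at $Q^\circ$. Then $\|b_{j'}\|\le1/20$ and $\|b_{j'}\|_\infty\le n^{-c/10}$ for every accepted center $j'$. Put $\lambda=n^{-c/100}$. As in the first paragraph we may assume $\Gamma\le n^{c/300}$, so that $2^{1/\lambda}\ge2^{\Gamma^3}\ge B$. Lemma~\ref{lem:flat} now gives \eqref{eq:g} for $Q^\circ$, with
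\[
 d=O\Bigl(1+\frac{L\log\Gamma}{c\log n}\Bigr).
\]
We run Steps~2--5 with the distributions $Q^\circ$ as the cover, using only the pairs $(j,Q^\circ)$ just described. Every exhaustive search takes time $\poly(M)\cdot n^{O(d)}=M^{O(1/c)}$.

\smallskip
{\bf Prefixes of length at least $n_0$.} A center that is not far from $Q$ is within Euclidean distance $3\Gamma^2$ of $v_j$ on the prefix. So it is within $3\Gamma^2\iota'\le n^{-c/10}$ in each coordinate, and the observation applies.

\smallskip
{\bf Prefixes of length less than $n_0$.} We add a second acceptance test that looks only at $x_{J_0}$. Given the center, it is independent of the prefix, so it only rescales the weights $\omega_j$. In this paragraph all vectors are restricted to $J_0$.

The second moment matrix of $x_{J_0}$ is $\sum_jw_jv_jv_j^\top$ plus a diagonal matrix with entries in $[0,1]$. Estimate it to within $1$ in operator norm, and let $\Pi$ project onto the eigenvectors of the estimate with eigenvalue above $4$. Then $\Pi$ has rank at most $r$, and $\|(I-\Pi)v_j\|^2\le5k$ for all $j$. If $k\le n^{c/4}$, then $r\le k$ is small too. For a stored sample $x'$, the test $\|\Pi(x-x')\|\le\Gamma^3\sqrt k$ then does what we need. Indeed, each of the at most $k$ coordinates of $\Pi(x-\E x)$ is subgaussian under a center. So, up to probability $e^{-\Gamma^3}$, if $x'$ came from $\cD_j$ the test accepts $\cD_j$ and rejects every center at distance more than $3\Gamma^3\sqrt k$ from $v_j$. An accepted center is within $O(\Gamma^3\sqrt k)$ of $v_j$ on all $n$ coordinates, and so within $n^{-c/10}$ in each coordinate by \eqref{eq:flat}.

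For larger $k$ we use a test of higher degree. Let $\ell$ be the least even integer with $n^{c\ell/40}\ge k\cdot N_1$, where $N_1$ is a large polynomial that bounds the total number of samples used in Step~1 and by Algorithm~\ref{alg:span}, times $1000nk$. Then $n^{O(\ell)}=M^{O(1/c)}$ and $\ell=O(L)$. Split $J_0$ into $2\ell$ consecutive blocks of nearly equal size, so that each has at least $n_0$ coordinates. By Chernoff's bound, each block $J_i$ preserves all distances between centers up to the factor $\sqrt{|J_i|/n}$, within a factor of $2$. Lemma~\ref{lem:filter} below gives a test on $x_{J_0}$ with the same properties as above, except that it errs with probability $O(1/N_1)$.

In either case, draw $O(k\log(nk))$ stored samples $x'$ and pair each of them with each member of the cover. With high probability, a fraction at least $1/(4k)$ of the $x'$ give a valid test for a given center $j$. So the distributions $Q^\circ$ form a list in which a fraction $1/(4kK)$ is good for $j$. This changes $K$ and $N$ in Steps~2--5 by polynomial factors only, and the proof goes through as before.
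\end{proof}

\begin{lemma}\label{lem:filter}
In the setting of the preceding proof, one can compute in time $M^{O(1/c)}$ a test on pairs $(x_{J_0},x'_{J_0})$ with the following property. For independent $x\sim\cD_{j'}$ and $x'\sim\cD_j$, except with probability $O(1/N_1)$, it accepts if $j'=j$ and rejects if $\|v_j-v_{j'}\|_\infty>n^{-c/10}$.
\end{lemma}

\begin{proof}
Let $z=x-x'$ for two independent samples. Its law is a mixture of product distributions on $[-2,2]^n$, with means $\delta=v_j-v_{j'}$ and weights at least $k^{-2}$. Given $\delta$, the vector $Z=z_{J_1}\otimes\dots\otimes z_{J_\ell}$ has mean $\bar Z_\delta=\bigotimes_i\delta_{J_i}$ and second moment $\bigotimes_i(\delta_{J_i}\delta_{J_i}^\top+\Lambda_i)$, where $0\preceq\Lambda_i\preceq2I$ is diagonal. For $I\subseteq[\ell]$, let $Z_I$ be the product over $i\in I$ only. We can estimate $\Sigma_I=\E Z_IZ_I^\top$ to any accuracy $n^{-O(\ell)}$ in operator norm, in time $n^{O(\ell)}$. Such errors are negligible below, so we treat $\Sigma_I$ as known.

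Put $\varrho=n^{c/4}$, and let $\Psi_I=\E_\delta\bar Z_{\delta,I}\bar Z_{\delta,I}^\top$, which has rank at most $k^2$. Define
\[
 S=\sum_{I\subseteq[\ell]}\varrho^{\ell-|I|}\,\Sigma_I\otimes\mathrm{Id},\qquad
 S'=S-\Sigma_{[\ell]}\succeq\varrho^{\ell}\,\mathrm{Id},
\]
where the identity acts on the factors outside $I$. Expanding the second moment in terms of the $\Lambda_i$, and using $\Psi_I\preceq\Sigma_I$, gives
\[
 \Psi_{[\ell]}\preceq\Sigma_{[\ell]}\preceq\Psi_{[\ell]}+(2/\varrho)S' .
\]
We apply this one block at a time, so as to keep the rank small. Let $\Pi_0=1$. Given a projection $\Pi_{i-1}$ of rank at most $k^2$ on the first $i-1$ factors, let $\Pi_i$ project onto the top $k^2$ left singular vectors of
\[
 C_i=(\Pi_{i-1}\otimes\mathrm{Id})\ \E\bigl[Z_{[i]}\,(z_{J_{\ell+1}}\otimes\dots\otimes z_{J_{\ell+i}})^\top\bigr].
\]
The blocks are disjoint, so $C_i$ is the average over $\delta$ of the corresponding rank-one matrices, and it has rank at most $k^2$. By the matrix Chernoff bound, with high probability the restriction to each block, rescaled by $\sqrt{n/|J_i|}$, preserves all lengths in $\operatorname{span}\{v_j\}$ within a factor of $2$. Hence there are linear maps of norm $O(1)$, with inverses of norm $O(1)$, that take $\delta_{J_{\ell+i}}$ to $\delta_{J_i}$ for all $\delta$. So $C_i$ equals $(\Pi_{i-1}\otimes\mathrm{Id})\Psi_{[i]}$ times a map whose inverse has norm $2^{O(i)}$. By induction on $i$, the range of $\Pi_i$ contains every $\bar Z_{\delta,[i]}$. In fact we may skip the induction and take $\Pi=\Pi_\ell$ directly from an estimate of the unprojected matrix with $i=\ell$. If that estimate has error $e$ in operator norm, then $\|(\mathrm{Id}-\Pi)\Psi_{[\ell]}\|\le2^{O(\ell)}e$. Since $\Psi_{[\ell]}\succeq k^{-2}\bar Z_\delta\bar Z_\delta^\top$, a suitable $e=n^{-O(\ell)}$ gives $\|(\mathrm{Id}-\Pi)\bar Z_\delta\|\le1$ for every $\delta$.

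The test accepts if $\|\Pi Z\|^2\le2^\ell k^2N_1$. If $\delta=0$, then $\E\|\Pi Z\|^2\le2^\ell k^2$, so it accepts except with probability $1/N_1$.

Suppose instead that $\|\delta\|_\infty>n^{-c/10}$. By \eqref{eq:flat}, $\|\delta\|\ge n^{2c/5}$, so $\|\delta_{J_i}\|\ge n^{c/3}$ for every block. By Hoeffding's inequality, except with probability $e^{-\Gamma^3}$, we have $\ip{z_{J_i},\delta_{J_i}}\ge\|\delta_{J_i}\|^2/2$ for all $i$. Take $e$ small enough that $\|(\mathrm{Id}-\Pi)\bar Z_\delta\|\le(4n)^{-\ell/2}\le1/\|Z\|$. Then
\[
 \|\Pi Z\|\ge\frac{\ip{Z,\bar Z_\delta}-1}{\|\bar Z_\delta\|}\ge(n^{c/3}/2)^\ell-1>2^{\ell/2}k\sqrt{N_1},
\]
by the choice of $\ell$, and the test rejects.
\end{proof}

\section{Reductions from Noisy Parity and Planted XOR}\label{app:converse}

The first reduction is the familiar obstruction from the introduction.

\begin{proposition}\label{prop:converse}
A learner for $(2^d,1/4)$-mixtures over $\bits^{m+1}$ with error $\gamma/100$ solves $\LSPN(m,d,\gamma)$ with polynomial overhead.
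\end{proposition}

\begin{proof}
Flip each label with probability $1/4$. Conditioned on $x_S$, the pair $(x,y)$ has independent coordinates, so its law is a $(2^d,1/4)$-mixture. Learn it, and let $h(x)$ be the more likely label of $x$ under $\hat\cD$. Every $x$ with $h(x)\ne\chi_S(x)$ contributes at least $2^{-m}\gamma/4$ to the total variation distance. So $h$ errs on at most a $1/25$ fraction of the points. Let $x'$ be a uniform point $x$ with bit $t$ flipped. Then $h(x)h(x')$ reveals whether $t\in S$ with probability at least $23/25$, and majority votes recover $S$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
By Proposition~\ref{prop:converse} and padding, the parity problem with parameter $s$ reduces to the mixture problem with parameter $100s$. By Theorem~\ref{thm:main} and padding, the mixture problem with parameter $s$ reduces to the parity problem with parameter $s^{O(\log\log s)}$. Both classes of running times are closed under these substitutions and under taking polynomials.
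\end{proof}

The second reduction explains the dependence on $\beta$. Let $n$ be large and $r=\lceil\log_2n\rceil$. In \emph{planted XOR} there is a hidden $x^*\in\bits^n$. On requesting an arity $u\in[r,r^2]$, we receive a uniform set $U\subseteq[n]$ of size $u$ and a bit with mean $\chi_U(x^*)/2$. We must predict $\chi_U(x^*)$ on $90\%$ of the sets of size $r$. With $n^{o(r)}$ equations, the known methods take time $\exp(n^{1-o(1)})$ \cite{RRS17,BHLM25}. For refutation at constant arity, sum-of-squares lower bounds match the tradeoff that these methods achieve \cite{KMOW17}.

\begin{proposition}\label{prop:xor}
Let $k=4n8^r$, $\beta=1/(4n)$ and $\eps=100^{-r}/40$. Suppose that $(k,\beta)$-mixtures over $\bits^{n+1}$ can be learned to error $\eps$ from $N\le n^r/100$ samples. Then planted XOR can be solved with probability $4/5$ from $N$ equations, with polynomial overhead.
\end{proposition}

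\begin{proof}
For $l=0,\dots,r$, let $z_l=l/(2r)$ and $c_l=(-1)^{r-l}\binom rl2^{-r}$. Put $m_u=\sum_lc_lz_l^u$. Then $|m_u|\le1$ for all $u$, $m_u=0$ for $u<r$, and $m_r=r!/(4r)^r\ge(4e)^{-r}$. Let $X\subseteq[n]$, encoded by $n$ bits, contain each element independently with probability $p=r/n$. Let the label $y$ have mean
\[
 \E[y\mid X]=\frac12\sum_lc_l\prod_{t\in X}\frac{1+z_lx^*_t}2=\frac12\E_{U\subseteq X}\bigl[m_{|U|}\,\chi_U(x^*)\bigr],
\]
where $U$ is a uniform subset of $X$.

The first expression shows that $(X,y)$ is a $(k,\beta)$-mixture. Choose $l$ with probability $|c_l|$, and flag each $t\in X$ with probability $(1-z_lx^*_t)/2\in[1/4,3/4]$. Give $y$ mean $\operatorname{sign}(c_l)/2$ if nothing is flagged, and mean $0$ otherwise. Condition on $l$ and on the first flagged element, or on there being none. All coordinates are then independent, and all nonzero probabilities are at least $p/4\ge\beta$. Each such event has probability at least $2^{-r}(p/4)(1-p)^n\ge1/k$.

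The second expression lets us simulate a sample. Draw $u\sim\mathrm{Bin}(n,p/2)$. If $u<r$, take a uniform set $U$ of size $u$ and a uniform label. Otherwise request an equation $(U,y')$ of arity $u$, and give $y$ mean $m_uy'$. Form $X$ by adding each other element to $U$ with probability $p/(2-p)$. The simulation fails only if $u>r^2$, which has probability at most $(e/2r)^{r^2}\le n^{-r}$.

Finally, $\Pr[|X|=r]\ge4^{-r}$, and on this event $\E[y\mid X]=2^{-r-1}m_r\chi_X(x^*)$. So the more likely label under $\hat\cD$ is wrong on at most a fraction $4\eps(32e)^r\le1/10$ of the sets of size $r$.
\end{proof}

Here $L=\Theta(r)$, so a learner using $\beta^{-o(L)}$ samples would need only $n^{o(r)}$ equations. This evidence is conditional on the hardness of planted XOR.

\end{document}
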